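\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=\textup{\textbf{(\roman*)}},itemsep=0pt}

\newcommand\fA{\mathfrak A}
\newcommand\fC{\mathfrak C}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\ii{\mathrm i}
\newcommand\dd{\mathrm d}
\newcommand\Bs{\mathcal B_{\mathrm s}}
\newcommand\Bsd{\mathcal B_{\mathrm{sd}}}
\newcommand\SI{\mathcal S_{\mathrm I}}
\newcommand\Seq{\mathcal S_{\mathrm{eq}}}
\newcommand\spot{s_{\mathrm{pot}}}
\newcommand\Llim{\lim_{\{\Lambda\}}}
\DeclareMathOperator{\tr}{tr}
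\DeclareMathOperator{\diam}{diam}

\title{Dynamical Steady States and Constants of the Motion\\
in Quantum Spin Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.}
Jak\v{s}i\'c, Pillet and Szczepanek [arXiv:2610.21475] proved that an
interaction which has a dynamical steady state among its equilibrium states
has a conserved specific energy. They assume a property, called (SD), of the
surface energies of time-evolved Hamiltonians. We give a short proof in which
these Hamiltonians do not appear. One trace identity and one boundary count
take their place. The proof makes no use of (SD), so the theorem holds for
every pair of summable interactions that generate $C^\ast$-dynamics.\par}

\tableofcontents

\section{Introduction}

This note concerns the structural theory of approach to equilibrium begun by
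Jak\v{s}i\'c, Pillet and Tauber~\cite{JPT} and developed by Jak\v{s}i\'c,
Pillet and Szczepanek~\cite{JPSa}. Its purpose is to simplify the proof of the
main theorem of~\cite{JPSa}. We keep the notation of that paper. The
definitions omitted here are given in Section~\ref{sec:qss}.

Consider a quantum spin system on $\ZZ^d$, with algebra $\fA$ and set of
translation-invariant states $\SI$. Write $\Bsd$ for the class of summable,
translation-invariant interactions $\Phi$ that generate a $C^\ast$-dynamics
$\tau_\Phi$. Such an interaction has local Hamiltonians $H_\Lambda(\Phi)$, a
specific energy $E(\Phi)\in\fA$, and a set $\Seq(\Phi)$ of equilibrium states.
The \emph{dynamical steady states} (DSS) of $\omega\in\SI$ are the
weak-$\ast$ limit points, as $T\to\infty$, of
\[
\bar\omega_T=\frac1T\int_0^T\omega\circ\tau_\Phi^t\,\dd t.
\]
They form the set $\Sigma_+(\omega,\Phi)$. The \emph{constants of the motion}
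are the self-adjoint $C\in\fA$ such that $\nu\circ\tau_\Phi^t(C)=\nu(C)$ for
all $\nu\in\SI$ and $t\in\RR$. They form the set $\fC(\Phi)$.

\begin{theorem}\label{thm:main}
Let $\Phi,\Psi_+\in\Bsd$ and $\omega\in\SI$. If some
$\omega_+\in\Sigma_+(\omega,\Phi)$ belongs to $\Seq(\Psi_+)$, then
$E(\Psi_+)\in\fC(\Phi)$.
\end{theorem}

This is~\cite[Theorems~1.2 and~4.13]{JPSa} with one hypothesis removed. There,
the pair $(\Phi,\Psi_+)$ is required to have the \emph{surface-dynamics}
property \textbf{(SD)}. This property concerns the transported Hamiltonians
\[
\mathrm e^{-\ii tH_\Lambda(\Phi)}H_\Lambda(\Psi_+)\,
\mathrm e^{\ii tH_\Lambda(\Phi)}
\]
at small $t$. Their surface energies must exist and be $o(|\Lambda|)$, and
they must differ from $\tau_\Phi^{-t}(H_\Lambda(\Psi_+))$ by $o(|\Lambda|)$.

It is conjectured in~\cite{JPSa} that \textbf{(SD)} holds on all of
$\Bsd\times\Bsd$, and we know of two regimes where it has been verified.
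Lieb--Robinson bounds give it when
\[
\sum_{X\ni0}|X|(1+\diam X)^\gamma\|\Phi(X)\|<\infty
\quad\text{for some }\gamma>2d,
\qquad
\sum_{X\ni0}|X|\,\|\Psi_+(X)\|<\infty;
\]
see~\cite[Theorem~3.2]{JPSb}. Szczepanek~\cite[Theorem~1.7]{Sz} obtains it
from an expansion over chains of supports when both interactions decay
exponentially in $|X|$.

A second route in~\cite{JPSa} goes through conservation of the specific
relative entropy. It covers finite-range $\Phi$ when $\Psi_+$ is at high
temperature, or has finite range and $d=1$~\cite[Theorem~4.14]{JPSa}. This
route needs a regularity property of equilibrium states which, as
Wesle~\cite{We} has since shown, can fail for a nearest-neighbor interaction.
Theorem~\ref{thm:main} contains all of these cases.

The proof in~\cite{JPSa} has two parts. The first is a brief application of
two classical facts on KMS states, and shows that $\tau_\Phi$ and
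$\tau_{\Psi_+}$ commute. We keep it unchanged. The substance lies in the second
part, \cite[Theorem~4.5]{JPSa}, which passes from commutation to conservation
by means of \textbf{(SD)}. We replace it with the following.

\begin{theorem}\label{thm:comm}
Let $\Phi,\Psi\in\Bsd$. If $\tau_\Phi$ and $\tau_\Psi$ commute, then
$E(\Psi)\in\fC(\Phi)$.
\end{theorem}

The idea is to test the commutation in the tracial state. Let
$U_\Lambda(\Phi)$ be the sum of the terms of $\Phi$ that meet a finite set
$\Lambda$. Taking one derivative of each dynamics at time zero gives the exact
identity
\[
\tr_{\Lambda^c}\,[U_\Lambda(\Phi),U_\Lambda(\Psi)]=0,
\]
where $\tr_{\Lambda^c}$ is the normalized partial trace. Up to a factor $\ii$
and boundary terms, the left-hand side is the time derivative of
$H_\Lambda(\Psi)$ under $\tau_\Phi$. That derivative is therefore
$o(|\Lambda|)$, and the theorem follows.

We add three remarks on the relation to earlier work.

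\smallskip\noindent\textbf{(1)} With \textbf{(SD)} granted, the proof
of~\cite[Theorem~4.5]{JPSa} takes the thermodynamic limit of the dynamics
generated by the transported Hamiltonians, compares two integral formulas,
estimates two families of surface energies, and extends the result from small
times to all times. To apply it to a model one must also verify \textbf{(SD)}.
Our argument needs none of these steps. It does not decide whether
\textbf{(SD)} always holds.

\smallskip\noindent\textbf{(2)} Two of our devices have precedents. Tracing out
$\Lambda^c$ to reach a statement in a matrix algebra is used
in~\cite[Theorems~2.21 and~4.5]{JPSa}; the first of these extends
Israel's~\cite[Theorem~III.4.2]{Is}. Bounds on sums of commutators over
overlapping supports are used for conservation laws
in~\cite[Theorem~2.8]{JPT} and~\cite[Proposition~4.10]{JPSa}. What we add is
the identity above, and the observation that the partial trace removes the
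pairs of terms that overlap only outside $\Lambda$.

\smallskip\noindent\textbf{(3)} The standing assumptions of~\cite{JPSa}, that
$\omega$ is an equilibrium state and that $\tau_\Phi$ conserves the specific
entropy, play no role in Theorem~\ref{thm:main}.

\smallskip
Section~\ref{sec:qss} fixes the setting and states the two classical facts.
Theorems~\ref{thm:comm} and~\ref{thm:main} are restated and proved in
Section~\ref{sec:cm}. Section~\ref{sec:ae}, which is not part of the proof,
records the consequences for approach to equilibrium.

\section{Quantum spin systems}\label{sec:qss}

\subsection{Setting}

\paragraph{The algebra.}
The letters $X,Y,Z,\Lambda$ stand for non-empty finite subsets of $\ZZ^d$.
Each site carries a copy of a finite-dimensional Hilbert space $\mathcal H$,
and $\fA_X$ is the full matrix algebra on $\mathcal H^{\otimes X}$. The
$C^\ast$-algebra $\fA$ is the norm completion of
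$\fA_{\mathrm{loc}}=\bigcup_X\fA_X$. We write $\Llim$ for the limit along
cubes centered at the origin, and set
\begin{equation}\label{eq:b}
b_\Lambda(Z)=\frac{|\{x\in\Lambda\mid Z+x\not\subset\Lambda\}|}{|\Lambda|}.
\qquad\text{Then}\quad 0\le b_\Lambda(Z)\le1,\quad \Llim b_\Lambda(Z)=0.
\end{equation}

\paragraph{Traces.}
The algebra $\fA$ has exactly one tracial state, $\tr$, which is therefore
invariant under every $\ast$-automorphism. With respect to
$\fA=\fA_\Lambda\otimes\fA_{\Lambda^c}$, the normalized partial trace is the
linear contraction $\tr_{\Lambda^c}:\fA\to\fA_\Lambda$ given by
$\tr_{\Lambda^c}(A'\otimes A'')=\tr(A'')A'$. It satisfies
\begin{equation}\label{eq:dual}
\tr\bigl(\tr_{\Lambda^c}(C)D\bigr)=\tr(CD),
\qquad C\in\fA,\ D\in\fA_\Lambda.
\end{equation}
Since $\tr(A''B'')=\tr(B''A'')$, one has
$\tr_{\Lambda^c}[A'\otimes A'',B'\otimes B'']=\tr(A''B'')[A',B']$. This
vanishes when $A'$ and $B'$ have disjoint supports. By bilinearity,
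\begin{equation}\label{eq:cancel}
\tr_{\Lambda^c}[A,B]=0
\qquad\text{if }A\in\fA_X,\ B\in\fA_Y,\ X\cap Y\cap\Lambda=\emptyset.
\end{equation}

\subsection{Thermodynamic formalism}

\paragraph{Interactions and dynamics.}
An interaction $\Phi$ assigns to each $X$ a self-adjoint $\Phi(X)\in\fA_X$, in
such a way that $\Phi(X+x)$ is the translate of $\Phi(X)$ by $x$. It is
\emph{summable}, written $\Phi\in\Bs$, if $\sum_{X\ni0}\|\Phi(X)\|<\infty$. In
this case the sums
\[
H_\Lambda(\Phi)=\sum_{X\subset\Lambda}\Phi(X),\qquad
U_\Lambda(\Phi)=\sum_{X\cap\Lambda\ne\emptyset}\Phi(X),\qquad
E(\Phi)=\sum_{X\ni0}\frac{\Phi(X)}{|X|}
\]
converge absolutely. For $\nu\in\SI$, sharing each term of $H_\Lambda(\Phi)$
equally among its sites and using~\eqref{eq:b} gives
\begin{equation}\label{eq:density}
\Llim\frac{\nu(H_\Lambda(\Phi))}{|\Lambda|}
=\Llim\sum_{X\ni0}\frac{\nu(\Phi(X))}{|X|}\bigl(1-b_\Lambda(X)\bigr)
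=\nu(E(\Phi)).
\end{equation}

The formula $\delta_\Phi(A)=\ii[U_\Lambda(\Phi),A]$, $A\in\fA_\Lambda$, defines
a derivation on $\fA_{\mathrm{loc}}$. By definition, $\Phi\in\Bsd$ if the
closure of $\delta_\Phi$ generates a $C^\ast$-dynamics $\tau_\Phi$, that is, a
strongly continuous one-parameter group of $\ast$-automorphisms. Like its
generator, this group commutes with translations, so it preserves $\SI$.
Moreover, in norm,
\begin{equation}\label{eq:der}
\frac{\dd}{\dd t}\tau_\Phi^t(A)
=\tau_\Phi^t\bigl(\ii[U_\Lambda(\Phi),A]\bigr),\qquad A\in\fA_\Lambda.
\end{equation}

\paragraph{Equilibrium and KMS states.}
Let $s(\nu)$ be the specific entropy of $\nu\in\SI$. The pressure of
$\Psi\in\Bs$ is
\[
P(\Psi)=\max_{\nu\in\SI}\bigl(s(\nu)-\nu(E(\Psi))\bigr),
\]
and $\Seq(\Psi)$ is the set of maximizers. KMS states are always taken at
inverse temperature $1$. We quote the same two classical facts
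as~\cite{JPSa}.

\begin{theorem}\label{thm:kms}\leavevmode
\begin{enumerate}
\item For $\Psi\in\Bsd$, a state in $\SI$ belongs to $\Seq(\Psi)$ if and only
if it is a KMS state for $\tau_\Psi$.
\item A state on $\fA$ is KMS for at most one $C^\ast$-dynamics.
\end{enumerate}
\end{theorem}

Part~\textbf{(i)} is due in this generality to Araki and
Moriya~\cite[Theorems~A and~B, Proposition~14.1]{AM}, whose treatment of
lattice fermions also applies to spins. Section~\ref{sec:cm} uses only its
``only if'' half, which goes back to Lanford and Robinson~\cite{LR}.
Part~\textbf{(ii)} is~\cite[Theorem~III.3.4]{Is}. It follows from the
uniqueness of the modular group~\cite[Theorem~5.3.10]{BR}, because $\fA$ is
simple. Neither part is used in the proof of Theorem~\ref{thm:comm}.

\section{Constants of the motion}\label{sec:cm}

\subsection{Commuting dynamics}

We prove Theorem~\ref{thm:comm} together with an explicit bound.

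\begin{theorem}\label{thm:comm2}
Let $\Phi,\Psi\in\Bsd$ satisfy
$\tau_\Phi^t\circ\tau_\Psi^s=\tau_\Psi^s\circ\tau_\Phi^t$ for all
$s,t\in\RR$. Then, for every $\Lambda$ and $t$,
\begin{equation}\label{eq:bound}
\frac1{|\Lambda|}\bigl\|\tau_\Phi^t(H_\Lambda(\Psi))-H_\Lambda(\Psi)\bigr\|
\le4|t|\sum_{X\ni0}\sum_{Y\ni0}\|\Phi(X)\|\,\|\Psi(Y)\|\,b_\Lambda(X\cup Y).
\end{equation}
Consequently, $E(\Psi)\in\fC(\Phi)$.
\end{theorem}

\begin{proof}
Fix $\Lambda$ and put $U=U_\Lambda(\Phi)$, $V=U_\Lambda(\Psi)$ and
$H=H_\Lambda(\Psi)$.

\medskip\noindent\emph{The trace identity.}
Let $A,B\in\fA_\Lambda$. The automorphism
$\tau_\Phi^{-t}\circ\tau_\Psi^{-s}=\tau_\Psi^{-s}\circ\tau_\Phi^{-t}$ preserves
the trace, so
\[
\tr\bigl(\tau_\Phi^t(A)\,\tau_\Psi^s(B)\bigr)
=\tr\bigl(\tau_\Psi^{-s}(A)\,\tau_\Phi^{-t}(B)\bigr).
\]
Each factor depends on one variable only and is differentiable
by~\eqref{eq:der}. Apply $\partial_s\partial_t$ at $s=t=0$, then expand and use
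cyclicity of the trace:
\[
0=\tr\bigl([U,A][V,B]-[V,A][U,B]\bigr)=\tr\bigl([U,V][A,B]\bigr).
\]
Also $\tr[U,V]=0$. A full matrix algebra is spanned by its unit and its
commutators, so $\tr([U,V]D)=0$ for all $D\in\fA_\Lambda$. By~\eqref{eq:dual},
\begin{equation}\label{eq:key}
\tr_{\Lambda^c}[U,V]=0.
\end{equation}

\noindent\emph{The boundary count.}
Subtracting~\eqref{eq:key} from $[U,H]$ gives the absolutely convergent sum
\[
[U,H]=\sum_{X\cap\Lambda\ne\emptyset}\ \sum_{Y\cap\Lambda\ne\emptyset}
\Bigl(1_{\{Y\subset\Lambda\}}\,[\Phi(X),\Psi(Y)]
-\tr_{\Lambda^c}[\Phi(X),\Psi(Y)]\Bigr).
\]
If $X\cup Y\subset\Lambda$, the two terms of the summand cancel. If
$X\cap Y\cap\Lambda=\emptyset$, both vanish: the first because
$Y\subset\Lambda$ then forces $X\cap Y=\emptyset$, the second
by~\eqref{eq:cancel}. Every remaining pair shares a site $x\in\Lambda$, has
$X\cup Y\not\subset\Lambda$, and contributes at most
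$4\|\Phi(X)\|\,\|\Psi(Y)\|$ in norm. Summing over $x$ and translating $x$ to
the origin, we get
\[
\|[U,H]\|\le4|\Lambda|\sum_{X\ni0}\sum_{Y\ni0}
\|\Phi(X)\|\,\|\Psi(Y)\|\,b_\Lambda(X\cup Y).
\]
Since $\|\tau_\Phi^t(H)-H\|\le|t|\,\|[U,H]\|$ by~\eqref{eq:der}, this
proves~\eqref{eq:bound}.

By~\eqref{eq:b} and dominated convergence, the right-hand side
of~\eqref{eq:bound} tends to zero along cubes. For $\nu\in\SI$,
applying~\eqref{eq:density} to $\nu\circ\tau_\Phi^t$ and to $\nu$ now gives
$\nu\circ\tau_\Phi^t(E(\Psi))=\nu(E(\Psi))$.
\end{proof}

\begin{remark}
Summability suffices for two reasons. First, the trace lets the two derivations
act on different local observables. We never form
$\delta_\Phi(\delta_\Psi(A))$, whose termwise bound involves the possibly
infinite sum $\sum_{Y\ni0}|Y|\,\|\Psi(Y)\|$. Second, \eqref{eq:cancel} places a
common site of $X$ and $Y$ inside $\Lambda$, so counting the pairs costs no
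factor $|X|$ or $|Y|$.
\end{remark}

\begin{remark}\label{rem:energy}
The case $\Psi=\Phi$ gives $E(\Phi)\in\fC(\Phi)$. This is the energy
conservation law of~\cite[Theorem~2.8]{JPT} and~\cite[Theorem~2.22]{JPSa}.
\end{remark}

\subsection{Dynamical steady states}

We now obtain Theorem~\ref{thm:main}. The reduction to commuting dynamics is
taken from the proof of~\cite[Theorem~4.13]{JPSa}.

\begin{theorem}\label{thm:main2}
Let $\Phi,\Psi_+\in\Bsd$. If $\Seq(\Psi_+)$ contains a $\tau_\Phi$-invariant
state $\omega_+$, then $E(\Psi_+)\in\fC(\Phi)$. This applies in particular when
$\Seq(\Psi_+)$ meets $\Sigma_+(\omega,\Phi)$ for some $\omega\in\SI$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kms}\,\textbf{(i)}, $\omega_+$ is KMS for $\tau_{\Psi_+}$.
For fixed $t$, the state $\omega_+\circ\tau_\Phi^t$ is then KMS for
$s\mapsto\tau_\Phi^{-t}\circ\tau_{\Psi_+}^s\circ\tau_\Phi^t$. The two states
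are equal, so the two dynamics are equal by
Theorem~\ref{thm:kms}\,\textbf{(ii)}. Thus $\tau_\Phi$ and $\tau_{\Psi_+}$
commute, and Theorem~\ref{thm:comm2} applies. Finally, every DSS is
$\tau_\Phi$-invariant because
$\|\bar\omega_T\circ\tau_\Phi^t-\bar\omega_T\|\le2|t|/T$.
\end{proof}

\section{Approach to equilibrium}\label{sec:ae}

The description of a DSS in~\cite{JPSa} starts from the conservation of
$E(\Psi_+)$, which is now automatic for $\Psi_+\in\Bsd$. We record the outcome.
The deductions are those of~\cite[Propositions~1.1, 4.15, 5.3 and
Theorem~6.2]{JPSa}.

Let $\mathcal S_{\omega,\Phi}$ consist of the states in $\SI$ that agree with
$\omega$ on $\fC(\Phi)$. It contains $\omega$ and $\Sigma_+(\omega,\Phi)$. For
$\nu\in\SI$, the quantity
\[
\spot(\nu|\Psi)=P(\Psi)+\nu(E(\Psi))-s(\nu)
\]
is non-negative and vanishes exactly when $\nu\in\Seq(\Psi)$. Two interactions
$\Psi,\Psi'$ are \emph{physically equivalent} if $\nu(E(\Psi)-E(\Psi'))$ is
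the same for all $\nu\in\SI$. They then have the same equilibrium states.

\begin{corollary}
Let $\Phi,\Psi_+\in\Bsd$, $\omega\in\SI$ and
$\omega_+\in\Sigma_+(\omega,\Phi)\cap\Seq(\Psi_+)$.
\begin{enumerate}
\item The state $\omega_+$ maximizes $s$ on $\mathcal S_{\omega,\Phi}$.
\item The minimum of $\spot(\omega|\Psi)$ over all $\Psi\in\Bsd$ with
$E(\Psi)\in\fC(\Phi)$ equals $s(\omega_+)-s(\omega)$. Such a $\Psi$ attains it
if and only if $\Seq(\Psi)=\Seq(\Psi_+)$.
\item If $\omega$ is not $\tau_\Phi$-invariant and is the only equilibrium
state of some $\Psi_0\in\Bsd$, then $s(\omega_+)>s(\omega)$.
\item Suppose that $\Psi_+$ lies in a class of interactions in which every
member with conserved specific energy is physically equivalent to a multiple
of $\Phi$. Then $\omega_+\in\Seq(\beta\Phi)$ for a minimizer $\beta$ of
$\lambda\mapsto P(\lambda\Phi)+\lambda\,\omega(E(\Phi))$.
\end{enumerate}
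\end{corollary}

\begin{proof}
If $E(\Psi)\in\fC(\Phi)$ and $\nu\in\mathcal S_{\omega,\Phi}$, then
$\nu(E(\Psi))=\omega_+(E(\Psi))$, and hence
\begin{equation}\label{eq:pot}
\spot(\nu|\Psi)=s(\omega_+)-s(\nu)+\spot(\omega_+|\Psi).
\end{equation}
Theorem~\ref{thm:main2} allows the choice $\Psi=\Psi_+$, for which the last
term is zero.

\smallskip\noindent\textbf{(i)} With this choice, \eqref{eq:pot} gives
$s(\omega_+)-s(\nu)\ge0$.

\smallskip\noindent\textbf{(ii)} Take $\nu=\omega$ in~\eqref{eq:pot}. The
minimum is as stated, and it is attained exactly when
$\omega_+\in\Seq(\Psi)$. By Theorem~\ref{thm:kms}, two members of $\Bsd$ that
share one equilibrium state have the same dynamics, and so share all their
equilibrium states.

\smallskip\noindent\textbf{(iii)} Otherwise $s(\omega_+)=s(\omega)$
by~\textbf{(i)}, and~\eqref{eq:pot} gives $\omega\in\Seq(\Psi_+)$. As
in~\textbf{(ii)}, $\Seq(\Psi_+)=\Seq(\Psi_0)=\{\omega\}$. Thus
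$\omega=\omega_+$ is $\tau_\Phi$-invariant, a contradiction.

\smallskip\noindent\textbf{(iv)} By Theorem~\ref{thm:main2}, $\Psi_+$ is
physically equivalent to some $\beta\Phi$, so $\omega_+\in\Seq(\beta\Phi)$. By
Remark~\ref{rem:energy},
$P(\lambda\Phi)+\lambda\,\omega(E(\Phi))
=s(\omega_+)+\spot(\omega_+|\lambda\Phi)$, which is minimal at
$\lambda=\beta$.
\end{proof}

\begin{remark}
For the interactions $\Psi$ that are regular in the sense of~\cite{JPSa},
$\spot(\omega|\Psi)$ equals the specific relative entropy $s(\omega|\nu)$ for
every $\nu\in\Seq(\Psi)$. When $\Psi_+$ is regular, restricting
Part~\textbf{(ii)} to such $\Psi$ gives the dynamical Gibbs variational
principle~\cite[Theorem~1.3]{JPSa}. The finite-range
results~\cite[Theorems~1.4 and~1.5]{JPSa} invoke the Lieb--Robinson analysis
of~\cite{JPSb} only to verify \textbf{(SD)}, and so they no longer depend on it.
\end{remark}

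\end{document}
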